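\documentclass[11pt, onecolumn]{IEEEtran}
\usepackage{amsmath, amsfonts, amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prb}{\mathbf{Pr}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\dsat}{d_{\mathrm{sat}}}
\newcommand{\Vl}{\underline{V}}
\newcommand{\Vu}{\overline{V}}
\newcommand{\Mavg}{M_{\mathrm{avg}}}

\begin{document}

\title{Joint Transmission and State Estimation at Second Order: The Price of an Unknown Codeword}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A destination that must decode a message and also estimate the memoryless state of the channel is considered. Zhang, Vedantam and Mitra showed that, to first order in the block length $n$, the distortion constraint acts as an input cost constraint. Herein their capacity-distortion theorem is refined to second order. Under their average error criterion, the logarithm of the largest code size is determined through its $\sqrt{n\log n}$ term, for every discrete channel, every error probability and every distortion above the minimum. Under the maximal error criterion, the reduction to a cost constraint is shown to fail. A cost constraint gives a backoff of order $\sqrt n$, whereas an estimator that is not told the codeword generally forces a backoff of order $\sqrt{n\log n}$, however large the permitted error probability. The coefficient is found exactly when no two input letters share an optimal estimator, as is the case for almost every channel under squared error, and for all binary-input channels. For arbitrary channels it is enclosed between two single-letter bounds. In one of the examples the bounds meet, and superposition coding reduces the backoff by an arbitrarily large factor.
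\end{abstract}
\begin{IEEEkeywords}
area theorem, capacity-distortion function, channel state estimation, dispersion, estimation cost, superposition coding
\end{IEEEkeywords}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{sec:intro}

In this paper, we ask how many messages can be sent in $n$ uses of a state-dependent channel if the destination must also estimate the state sequence, which neither terminal observes, with expected distortion at most $D$. Zhang, Vedantam and Mitra \cite{zvm} found the answer to first order. As the error probability vanishes, the best rate is the capacity-distortion function $C(D)$, which is the capacity under an input cost constraint. The cost of a letter is the least distortion attainable by an estimator who knows that letter.

This theorem has since been extended to causal state information at the source \cite{ckm}, to feedback \cite{bross}, to estimation at the transmitter \cite{akwc}, and, for degraded channels, to a separate sensing receiver \cite{jiao}. These results are all of first order. Finer results concern estimators that are given the codeword: a strong converse for excess distortion is proved in \cite{aws}, and a normal approximation is given in \cite{nwsp}. For such an estimator an expected distortion constraint is exactly a cost constraint, and a cost constraint on each codeword leads to a backoff of order $\sqrt n$ \cite{hayashi, kv}. In the model of \cite{zvm} the estimator is not given the codeword, and to our knowledge no second-order result was available for it.

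The following intuition explains why the distinction matters. A destination that decodes and then estimates uses the wrong estimator whenever it decodes wrongly. An error probability $\delta$ thus adds a distortion of order $\delta$, and compensating for it costs about $n\delta$ nats. Reaching error probability $\delta$ costs about $\sqrt{2nV\log(1/\delta)}$ nats, where $V$ is the dispersion. The best compromise is $\delta\approx n^{-1/2}$, for a total backoff of $\sqrt{Vn\log n}$. The difficulty is to decide whether some other code can keep its state estimates accurate while its decoder fails.

We show that no code can do better if distinct input letters require distinct estimators, even when a maximal error probability close to one is allowed. If letters share estimators, superposition coding can do better, and we give single-letter upper and lower bounds. These bounds meet in several cases, but we have not shown that they always do. Under the average error criterion of \cite{zvm}, we determine the first-order term and the $\sqrt{n\log n}$ term with no condition on the channel.

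Several ingredients come from earlier work. Giving up a fraction of the messages in order to save cost is due to Polyanskiy \cite[Sec.~4.3.3]{thesis}. Yang, Caire, Durisi and Polyanskiy \cite{yang} found the resulting $\sqrt{n\log n}$ term for Gaussian channels with a long-term power constraint, and our average error theorem follows their approach. That mechanism is absent under the maximal error criterion. There, one converse applies a variance inequality to the information density of the code, as in \cite{pv} (see also \cite{lhv}); the new step is to bound the variance by the excess distortion. A second converse joins the differentiation behind the generalized area theorem \cite{mmru} to a change of measure of the kind used for moderate deviations \cite{altug}. Derivatives of mutual information were used to study estimation from coded signals in \cite{peleg, bustin}. Estimating from a decoded cloud center appears in \cite{jiao}, and our decoder uses indirect decoding \cite{nair}.

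Section \ref{sec:formulation} formulates the problem. Section \ref{sec:achievability} states the results and proves achievability. Section \ref{sec:converse} proves the converses of the exact expansions, and Section \ref{sec:shared} proves the maximal error converse for arbitrary channels. Section \ref{sec:example} gives examples, and Section \ref{sec:conclusion} lists what remains open.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Basic Problem Formulation}
\label{sec:formulation}

Logarithms are natural. Positive constants $c$, which may change from line to line, and constants in $O(\cdot)$ depend on neither $n$ nor the code.

{\it Channel:} The input, output and state alphabets $\X,\Y,\mathcal S$ are finite. The states are independent of the message and i.i.d.\ with probability mass function (PMF) $P_S$. The channel $P_{Y|XS}$ is memoryless, and $W(y|x)=\sum_s P_S(s)P_{Y|XS}(y|x,s)$. Outputs that no input can produce are removed. For a PMF $p$ on $\X$, the output PMF is denoted $pW$.

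{\it Distortion:} The reconstruction alphabet $\hat{\mathcal S}$ is a compact metric space, and $d:\mathcal S\times\hat{\mathcal S}\to[0,\bar D]$ is continuous. In \cite{zvm}, $\hat{\mathcal S}=\mathcal S$.

{\it Coding framework:} A code consists of codewords $x^n(1),\ldots,x^n(M)$, a decoder $\Y^n\to\{1,\ldots,M\}$ and an estimator $\Y^n\to\hat{\mathcal S}^n$, all deterministic. The message $J$ is uniform. Given $J=m$, the error probability is $e_m$ and the expectation of $\frac1n\sum_i d(S_i,\hat S_i)$ is $d_m$.

{\it Largest code sizes:} Among codes with $\frac1M\sum_m d_m\le D$, the largest $M$ with $\frac1M\sum_m e_m\le\epsilon$ is $\Mavg(n,\epsilon,D)$, and the largest $M$ with $\max_m e_m\le\epsilon$ is $M_{\max}(n,\epsilon,D)$.

{\it Capacity-distortion function:} As in \cite{zvm}, the estimation cost of $x$ is
\[
d^*(x)=\min_{h:\Y\to\hat{\mathcal S}}\E[d(S,h(Y))|X=x].
\]
Put $d_{\min}=\min_x d^*(x)$ and $d^*(P)=\sum_xP(x)d^*(x)$, and let $I(P)$ be the mutual information across $W$ with input $P$. Then
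\[
C(D)=\max\{I(P): d^*(P)\le D\}.
\]
The set of maximizers is $\Pi(D)$, and $\dsat$ is the least $D$ with $C(D)=C(\infty)$.

{\it Dispersion:} With $\imath(a;b)=\log\frac{P_{B|A}(b|a)}{P_B(b)}$ the information density, put
\[
v(P)=\E[\Var(\imath(X;Y)|X)]\quad (X\sim P),\qquad V(D)=\min_{P\in\Pi(D)}v(P).
\]

{\it Regret:} For $W(y|x)>0$, let
\[
\ell(x,y,\hat s)=\E[d(S,\hat s)|X=x,Y=y]-\min_{s'\in\hat{\mathcal S}}\E[d(S,s')|X=x,Y=y]\in[0,\bar D].
\]
Given $(J,Y^n)$, the law of $S_i$ depends only on $(X_i,Y_i)$. So if $x^n(m)$ has type $P$, then
\begin{equation}
\label{eqn:split}
d_m=d^*(P)+\E[Z|J=m],\qquad Z=\frac1n\sum_{i=1}^n\ell(X_i,Y_i,\hat S_i).
\end{equation}

{\it Compatible letters:} A subset of $\X$ is {\em compatible} if a single $h$ attains $d^*(x)$ for all its letters $x$. The channel is {\em separating} if no two distinct letters form a compatible set. The function
\[
r(p)=\min_{h:\Y\to\hat{\mathcal S}}\sum_{x,y}p(x)W(y|x)\,\ell(x,y,h(y))
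\]
is continuous in the PMF $p$. It vanishes exactly when the support of $p$ is compatible.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Second-Order Expansions and Proof of Achievability}
\label{sec:achievability}

To state the results for all $D>d_{\min}$ at once, we define
\[
\beta(D)=\begin{cases}1&\text{if the left derivative of $C$ at $D$ is positive},\\ 1/2&\text{if that derivative is zero and $D=\dsat$},\\ 0&\text{if $D>\dsat$}.\end{cases}
\]
By concavity, $\beta(D)=1$ throughout the range $d_{\min}<D<\dsat$ in which there is a tradeoff. We also write
\[
\omega_n=\sqrt{n/\log n}\,\log\log n=o(\sqrt n).
\]

\begin{thm}
\label{thm:avg}
For every channel, $0<\epsilon<1$ and $D>d_{\min}$, put $D_\epsilon=(D-\epsilon d_{\min})/(1-\epsilon)$. If $\beta(D_\epsilon)>0$, then
\begin{equation}
\label{eqn:avg}
\log \Mavg(n,\epsilon,D)=nC(D_\epsilon)-\sqrt{\beta(D_\epsilon)V(D_\epsilon)\,n\log n}+O(\omega_n).
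\end{equation}
If $\beta(D_\epsilon)=0$, the same holds with remainder $O(\sqrt n)$.
\end{thm}

Since $C$ is continuous, dividing by $n$ and letting $n\to\infty$ and then $\epsilon\to0$ recovers \cite[Thm.~1]{zvm}.

For maximal error we need two more quantities. Call a pair $(U,X)$ {\em admissible} if $U$ takes finitely many values, $P_X\in\Pi(D)$, and each $P_{X|U=u}$ has compatible support. Thus $U$ reveals enough about $X$ to select an optimal estimator. With $U-X-Y$ a Markov chain, define
\begin{align}
\Vl(D)&=\min\ \E\big[\Var\big(\E[\imath(U;Y)|X,Y]\,\big|\,X\big)\big],\label{eqn:Vl}\\
\Vu(D)&=\min\ \E\big[\Var\big(\theta\,\imath(U;Y)+(1-\theta)\,\imath(X;Y)\,\big|\,U,X\big)\big],\label{eqn:Vu}
\end{align}
over admissible pairs and $0\le\theta\le1$. We show in Section \ref{sec:shared} that both minima are attained with $|\mathcal U|\le|\X|(|\Y|+1)$.

\begin{thm}
\label{thm:max}
Let $0<\epsilon<1$, $D>d_{\min}$ and $\beta=\beta(D)$. The backoff $B_n=nC(D)-\log M_{\max}(n,\epsilon,D)$ satisfies the following.
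\begin{enumerate}
\item If the channel is separating and $\beta>0$, then
\begin{equation}
\label{eqn:max}
B_n=\sqrt{\beta V(D)\,n\log n}+O(\omega_n).
\end{equation}
\item For every channel,
\begin{equation}
\label{eqn:sandwich}
(1-o(1))\sqrt{\beta\Vl(D)\,n\log n}-O(\sqrt n)\le B_n\le\sqrt{\beta\Vu(D)\,n\log n}+O(\sqrt n).
\end{equation}
\end{enumerate}
\end{thm}

In particular, the strong converse holds for maximal error. Note that $\epsilon$ does not enter (\ref{eqn:max}) even at order $\sqrt n$. Theorem \ref{thm:max} also holds if the error probability is averaged and $d_m\le D$ is required for every $m$. Indeed, our codes meet both constraints for each message, and for the converse one keeps the messages with $e_m\le(1+\epsilon)/2$, which form a fraction at least $(1-\epsilon)/(1+\epsilon)$.

The bounds (\ref{eqn:sandwich}) have the following consequences, proved in the Appendix.

\begin{cor}
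\label{cor:prop}
Let $\beta=\beta(D)>0$.
\begin{enumerate}
\item $\Vl(D)\le\Vu(D)\le V(D)$.
\item Suppose that some output can be produced by every input. If $U$ is independent of $Y$ for some admissible pair, then $B_n=O(\sqrt n)$. Otherwise $B_n=\Theta(\sqrt{n\log n})$.
\item Suppose that $\Pi(D)$ is a single PMF. Then $B_n=\sqrt{\beta V(D)n\log n}+o(\sqrt{n\log n})$ if and only if every admissible pair has $\E[\Cov(\imath(U;Y),\imath(X;Y)|X)]\ge V(D)$.
\end{enumerate}
\end{cor}

The proofs use some facts about the maximization defining $C(D)$, which are also proved in the Appendix.

\begin{lem}
\label{lem:geom}
Let $D>d_{\min}$ and $\beta=\beta(D)$. All $P\in\Pi(D)$ have the same output PMF $Q$, which is positive. Moreover:
\begin{enumerate}
\item For $\eta\ge0$, $C(D+\eta)\le C(D)+O(\eta)$. Every $P$ with $d^*(P)\le D+\eta$ and $I(P)\ge C(D)-\eta$ is within distance $O(\sqrt\eta)$ of $\Pi(D)$.
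\item If $\beta>0$ and $d^*(P)\le D$, then $I(P)\le C(D)-c\,(D-d^*(P))^{1/\beta}$.
\item If $\beta>0$, there is a letter $x_0$ with $d^*(x_0)<D$ such that $I((1-\alpha)P+\alpha\mathbf 1_{x_0})\ge C(D)-O(\alpha^{1/\beta})$ for $P\in\Pi(D)$ and $0\le\alpha\le1$. Here $\mathbf 1_{x_0}$ is the point mass at $x_0$.
\end{enumerate}
\end{lem}

{\it Proof of achievability:} One construction serves both theorems.

\begin{lem}
\label{lem:code}
Fix $D>d_{\min}$, $0<\epsilon<1$ and $K\ge0$. Suppose $\beta=\beta(D)>0$, and put $\delta=(n\log n)^{-\beta/2}$. Fix an admissible pair and $\theta$, and let $v$ be the value of the objective in (\ref{eqn:Vu}). For large $n$ there is a code with $e_m\le\epsilon$ and $d_m\le D-K\delta$ for all $m$, and
\[
\log M\ge nC(D)-\sqrt{\beta v\,n\log n}-O(\sqrt n).
\]
If $U=X$, then moreover $e_m\le8\delta$, and $O(\sqrt n)$ may be replaced by $O(\omega_n)$.

If $\beta=0$, then for every sufficiently small constant $\delta>0$ and large $n$ there is a code with $e_m\le8\delta$, $d_m\le D-K\delta$ and $\log M\ge nC(D)-O(\sqrt n)$.
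\end{lem}

{\it Proof of Lemma \ref{lem:code}:} Let $\beta>0$. Add a new symbol $u_0$ to $\mathcal U$, and mix $P_{UX}$ with the point mass at $(u_0,x_0)$, giving the latter weight $K_1\delta$. Round the result to an $n$-type with the same support, changing each entry by $O(1/n)$. In this proof all information quantities refer to this type, whose $X$-marginal is $P_n$. Write $I_1=I(U;Y)$ and $I_2=I(X;Y|U)$. If the constant $K_1$ is large enough, Lemma \ref{lem:geom} gives
\[
d^*(P_n)\le D-(K+8\bar D)\delta,\qquad n(I_1+I_2)=nI(P_n)\ge nC(D)-O(\sqrt{n/\log n}).
\]
On the support, $|\imath(u;y)|$ and $|\imath(x;y)|$ are at most $b/2$ for a constant $b$. The objective in (\ref{eqn:Vu}) now equals $v_n=v+O(\delta)$. Set
\begin{gather*}
\gamma=(|\mathcal U||\X|+1)\log(n+1),\qquad \Delta=\sqrt{2nv_n\log(1/\delta)}+b\log(1/\delta)+\gamma+2,\\
M_1=\lceil e^{nI_1-\Delta}\rceil,\qquad M_2=\lceil e^{nI_2-K_2\sqrt n}\rceil,
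\end{gather*}
where $K_2$ is a large constant. Draw $M_1$ cloud centers $u^n(j)$ independently and uniformly from their type class. For each center, draw $M_2$ codewords $x^n(j,k)$ independently and uniformly from the conditional type class. Information densities of sequences are sums over the letters.

The decoder first looks for a unique $j$ such that
\begin{equation}
\label{eqn:accept}
\imath(u^n(j);Y^n)>\log M_1+\gamma\quad\text{or}\quad\max_k\imath(x^n(j,k);Y^n)>\log (M_1M_2)+\gamma .
\end{equation}
In that cloud it looks for a unique $k$ with $\imath(x^n(j,k);Y^n)-\imath(u^n(j);Y^n)>\log M_2+\gamma$. A step is skipped if its number of indices, $M_1$ or $M_2$, is one. The estimator outputs $\hat S_i=h_{u_i(j)}(Y_i)$, where $h_u$ is optimal for every letter in the support of $P_{X|U=u}$. If the cloud is found correctly, then $Z=0$ in (\ref{eqn:split}).

The uniform law on a type class, or on a conditional type class, is at most $(n+1)^{|\mathcal U||\X|}$ times the corresponding product law. By Markov's inequality and the union bound, a wrong cloud therefore satisfies (\ref{eqn:accept}) with probability at most $2/n$. Likewise, a wrong codeword of the true cloud passes the second test with probability at most $1/n$.

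Suppose $M_1\ge2$. Then $\log M_1\le nI_1-\Delta+1$, and always $\log M_2\le nI_2+1$. If the true cloud fails (\ref{eqn:accept}), then $\theta\,\imath(u^n;Y^n)+(1-\theta)\,\imath(x^n;Y^n)$, evaluated at the transmitted pair, lies at least $\Delta-\gamma-2$ below its mean. Given that pair, it is a sum of independent terms with total variance $nv_n$. By Bernstein's inequality \cite[Ch.~2]{blm}, a sum of independent centered terms bounded by $b$, with variance $\sigma^2$, is at most $-\sqrt{2\sigma^2L}-bL$ with probability at most $e^{-L}$. So the first step errs with probability at most $\delta+2/n\le2\delta$. By Chebyshev's inequality, if $K_2$ is large, the second step run in the true cloud errs with probability at most $\epsilon/8$.

Let $e'_m$ and $e''_m$ be these two error probabilities for a given codebook and message. The mean of $e'_m/(2\delta)+8e''_m/\epsilon$ is at most $2$. So for some codebook it is at most $4$ for at least half of the messages, and we keep only those. They have $e'_m\le8\delta$ and $e''_m\le\epsilon/2$. Hence $e_m\le\epsilon$ and $d_m\le d^*(P_n)+8\bar D\delta\le D-K\delta$. The bound on $\log M$ follows from $\Delta\le\sqrt{\beta v\,n\log n}+O(\omega_n)$. If $U=X$, then $I_2=0$ and $M_2=1$, so $e''_m=0$ and the loss $K_2\sqrt n$ does not occur.

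If $\beta=0$, use the same construction with $U=X$ and $P_X\in\Pi(\dsat)$, without mixing. Any constant $\delta>0$ with $\dsat+(K+8\bar D)\delta<D$ will do, and $\Delta=O(\sqrt n)$. This proves Lemma \ref{lem:code}.

Achievability in Theorem \ref{thm:max} follows at once, with $U=X$ and $v=V(D)$ for part 1).

For Theorem \ref{thm:avg} we may assume $C(\infty)>0$, since otherwise a single message suffices. Then $C(D_\epsilon)>0$, and a repetition prefix of length $O(\log n)$ conveys one bit with error probability at most $1/n$. On the remaining positions use Lemma \ref{lem:code} at distortion $D_\epsilon$, with $U=X$, $v=V(D_\epsilon)$ and $K=(10D_\epsilon+1)/(1-\epsilon)$. If $\beta(D_\epsilon)=0$, take $\delta<\epsilon/10$.

Now add dummy messages until they form a fraction $q\in[\epsilon-10\delta,\epsilon-9\delta]$ of all messages. This is possible because the code is exponentially large. Every dummy message is sent by repeating a letter of cost $d_{\min}$. The prefix tells the destination whether the message is a dummy, and hence which estimator to use. The average error probability is at most $q+8\delta+1/n\le\epsilon$. The average distortion is at most
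\[
qd_{\min}+(1-q)(D_\epsilon-K\delta)+O\Big(\frac{\log n}n\Big)\le D+10\delta D_\epsilon-(1-\epsilon)K\delta+O\Big(\frac{\log n}n\Big)\le D .
\]
This establishes achievability in Theorem \ref{thm:avg}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Converse}
\label{sec:converse}

This section proves the converses for Theorem \ref{thm:avg} and for part 1) of Theorem \ref{thm:max}. In each case we extract a constant composition subcode and show that the lower tail of its information density uses up part of the distortion budget. For a codeword $x^n$ of type $P_n$, let
\[
\imath_n=\sum_{i=1}^n\log\frac{W(Y_i|x_i)}{P_nW(Y_i)} .
\]
Its law depends only on $P_n$, its mean is $nI(P_n)$, and its variance is $nv(P_n)$.

\begin{lem}
\label{lem:tail}
Let $D>d_{\min}$ and $\beta=\beta(D)>0$. Let $P_n$ be $n$-types, let $L_n$ be real numbers, and put $p_n=\Prb[\imath_n\le L_n]$. If
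\begin{equation}
\label{eqn:hyp}
L_n\le nI(P_n)+O(\sqrt n\log^2n)\quad\text{and}\quad d^*(P_n)+\frac{p_n}{\log^4n}\le D+O(1/n),
\end{equation}
then $L_n\le nC(D)-\sqrt{\beta V(D)\,n\log n}+O(\omega_n)$.
\end{lem}

{\it Proof of Lemma \ref{lem:tail}:} We need only consider those $n$ with $L_n\ge nC(D)-\sqrt{\beta V(D)n\log n}$. For them, $I(P_n)\ge C(D)-O(n^{-1/2}\log^2n)$. Lemma \ref{lem:geom} and (\ref{eqn:hyp}) then give
\[
nI(P_n)\le nC(D)+O(1),\qquad p_n=O(n^{-\beta/2}\log^6n),
\]
and place $P_n$ within $O(n^{-1/5})$ of $\Pi(D)$. Since $Q$ is positive, the terms of $\imath_n$ are uniformly bounded, and $v(P_n)\ge V(D)-O(n^{-1/5})$.

Suppose $v(P_n)\le1/\log n$, which for large $n$ forces $V(D)=0$. Since $p_n<3/4$, Chebyshev's inequality gives $L_n\le nI(P_n)+2\sqrt{n/\log n}$, as required.

Otherwise write $L_n=nI(P_n)-z_n\sqrt{nv(P_n)}$. With $\Phi$ the standard normal distribution function, the Berry--Esseen theorem gives
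\[
\Phi(-z_n)\le p_n+O(\sqrt{\log n/n})=O(n^{-\beta/2}\log^6n).
\]
Since $\Phi(-z)\ge ce^{-z^2/2}/(1+z)$ for $z\ge0$, we get $z_n\ge\sqrt{\beta\log n}-O(\log\log n/\sqrt{\log n})$. This proves Lemma \ref{lem:tail}.

Given a code, let $w_P$ be the fraction of messages whose codewords have type $P$. Call $P$ {\em heavy} if $w_P\ge(n+1)^{-|\X|-1}$. The other types have total weight at most $1/n$. The subcode of a heavy type has size $M'$ with $\log M'=\log M-O(\log n)$. A subcode always keeps the original decoder and estimator.

\subsection{Average Error}

If $\beta(D_\epsilon)=0$, the claim is Wolfowitz's bound $\log M\le nC(\infty)+O(\sqrt n)$ \cite{wolfowitz}. Let $\beta(D_\epsilon)>0$, and let $s_P$ be the probability of correct decoding given that the codeword has type $P$. Summing over the heavy types with $s_P\ge1/n$, and using (\ref{eqn:split}), we have
\[
\sum w_Ps_P\ge1-\epsilon-2/n,\qquad \sum w_P\,(d^*(P)-d_{\min})\le D-d_{\min}=(1-\epsilon)(D_\epsilon-d_{\min}).
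\]
So one of these types, say $P_n$ with $s=s_{P_n}$, has $d^*(P_n)-d_{\min}\le s(D_\epsilon-d_{\min})+O(1/n)$. That is,
\begin{equation}
\label{eqn:avg-budget}
d^*(P_n)+(D_\epsilon-d_{\min})(1-s)\le D_\epsilon+O(1/n).
\end{equation}
Put $L_n=\log M'-2\log n$. On the event $\imath_n\le L_n$, the channel law is at most $e^{L_n}$ times the product law $(P_nW)^n$. The decoding sets are disjoint, so this event and correct decoding occur together with probability at most $e^{L_n}/M'$. Thus
\[
s\le1-p_n+n^{-2}.
\]
With (\ref{eqn:avg-budget}), this gives the second condition in (\ref{eqn:hyp}) at $D_\epsilon$. It also gives $1-p_n\ge1/(2n)$. The terms of $\imath_n$ are $O(\log n)$ for every $n$-type, so Hoeffding's inequality yields the first condition. Lemma \ref{lem:tail} completes the proof of Theorem \ref{thm:avg}.

\subsection{Maximal Error}
\label{subsec:max}

We begin with an arbitrary channel. Take a code of size $M=M_{\max}(n,\epsilon,D)$. The subcode of some heavy type $P_n$ has average distortion at most $D/(1-1/n)$. From now on $J$ is uniform on this subcode. By (\ref{eqn:split}), its regret $\rho_n=\E Z$ satisfies
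\begin{equation}
\label{eqn:budget}
d^*(P_n)+\rho_n\le D+O(1/n).
\end{equation}
Let $Y_{\sim i}$ denote all outputs except $Y_i$, and let $\pi_i$ be the conditional PMF of $X_i$ given $Y_{\sim i}$. Given $Y_{\sim i}$, the pair $(X_i,Y_i)$ has law $\pi_i(x)W(y|x)$, and $\hat S_i$ is a function of $Y_i$. Therefore
\begin{equation}
\label{eqn:extrinsic}
\rho_n\ge\frac1n\sum_{i=1}^n\E\,r(\pi_i).
\end{equation}
The next lemma shows that the PMFs $\pi_i$ also control the uncertainty about the whole message.

\begin{lem}
\label{lem:moment}
Let $F=-\log P_{J|Y^n}(J|Y^n)$ and $\chi(p)=\sum_{x,y}p(x)W(y|x)\log^2\frac{W(y|x)}{pW(y)}$. Then
\[
\E F^2\le\Big(1+\frac4{1-\epsilon}\Big)\sum_{i=1}^n\E\,\chi(\pi_i)+O(\log^2n).
\]
\end{lem}

{\it Proof of Lemma \ref{lem:moment}:} Let $\bar F_m$ and $\sigma_m^2$ be the mean and variance of $F$ given $J=m$. Put $F_i=-\log P_{J|Y_{\sim i}}(J|Y_{\sim i})$. By Bayes' rule,
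\[
F_i-F=\log\frac{W(Y_i|X_i)}{\pi_iW(Y_i)} .
\]
Given $J=m$, the outputs are independent and $F_i$ does not depend on $Y_i$. The Efron--Stein inequality \cite[Thm.~3.1]{blm} gives $\sigma_m^2\le\sum_i\E[(F-F_i)^2|J=m]$. Hence $\E\sigma_J^2\le\sum_i\E\chi(\pi_i)$.

Let $a=3\log n$. Conditioning on $Y^n$ shows that decoding is correct and $F>a$ with probability at most $e^{-a}$. Each message is decoded correctly with probability at least $1-\epsilon$. By Markov's inequality, all but a fraction $O(n^{-3})$ of the messages thus have $\Prb[F\le a|J=m]\ge(1-\epsilon)/2$. For these, Chebyshev's inequality gives $0\le\bar F_m\le a+\sigma_m\sqrt{2/(1-\epsilon)}$. For the others we use
\[
0\le\bar F_m=\log M'-\KL(P_{Y^n|J=m}\|P_{Y^n})\le n\log|\Y|,
\]
where $\KL$ is relative entropy, and $M'\le|\Y|^n$ because no decoding set is empty. Therefore $\E\bar F_J^2\le2a^2+\frac4{1-\epsilon}\E\sigma_J^2+O(1/n)$. Adding $\E\sigma_J^2$ proves Lemma \ref{lem:moment}.

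Let $w$ be the least positive entry of $W$. If $p(x)W(y|x)>0$, then $w\le W(y|x)/pW(y)\le1/p(x)$. So the letter $x$ contributes at most
\begin{equation}
\label{eqn:chi}
p(x)\big(\log^2w+\log^2p(x)\big)
\end{equation}
to $\chi(p)$. In particular $\chi$ is bounded, and for every channel
\begin{equation}
\label{eqn:fano}
H(J|Y^n)=\E F=O(\sqrt n),\qquad \log M'\le nI(P_n)+O(\sqrt n)\le nC(D)+O(\sqrt n).
\end{equation}

Now let the channel be separating and $\beta(D)>0$. Write $\zeta=1-\max_xp(x)$. The two largest entries of $p$ are at least $\zeta/|\X|$ and belong to incompatible letters, so $r(p)\ge c\zeta$. For the most likely letter $x$ and $W(y|x)>0$, we have $|W(y|x)-pW(y)|\le\zeta$ and $pW(y)\ge w/|\X|$. This letter therefore contributes $O(\zeta^2)$ to $\chi(p)$. For the other letters use (\ref{eqn:chi}) and the inequality $t\log^2t\le(t+1/n)\log^2n$, valid for $0\le t\le1$ and $n\ge8$. We obtain $\chi(p)\le c\,(r(p)+1/n)\log^2n$. By (\ref{eqn:extrinsic}) and Lemma \ref{lem:moment},
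\begin{equation}
\label{eqn:key}
\E F^2\le c\,(n\rho_n+1)\log^2n .
\end{equation}
On the other hand,
\[
F=\log M'-\imath_n+\log\frac{P_{Y^n}(Y^n)}{(P_nW)^n(Y^n)},
\]
and the last term is below $-\log n$ with probability at most $1/n$. Take $L_n=\log M'-\log n-\sqrt{n/\log n}$. By Markov's inequality and (\ref{eqn:key}),
\[
p_n\le\Prb\big[F\ge\sqrt{n/\log n}\big]+1/n\le c\,(\rho_n+1/n)\log^3n .
\]
Together with (\ref{eqn:budget}) and (\ref{eqn:fano}), this verifies (\ref{eqn:hyp}). Lemma \ref{lem:tail} completes the proof of part 1) of Theorem \ref{thm:max}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Channels with Shared Estimators}
\label{sec:shared}

When letters share an estimator, a small regret no longer forces $\pi_i$ to be near a point mass, and (\ref{eqn:key}) can fail. To prove the lower bound in (\ref{eqn:sandwich}), we instead follow the output entropy of the code along a path of perturbed channels.

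We first describe (\ref{eqn:Vl}) geometrically. Fix $P\in\Pi(D)$ and use the inner product $\langle f,g\rangle=\sum_{x,y}P(x)W(y|x)f(x,y)g(x,y)$. For $W(y|x)>0$, put
\[
a_{xy}(p)=p(x)\log\frac{pW(y)}{Q(y)},
\]
with value zero if $p(x)=0$. This function is continuous because $wp(x)\le pW(y)\le1$. Let $\mu$ be a probability measure with mean $P$ on the compact set $\mathcal K=\{p:r(p)=0\}$. For $P(x)W(y|x)>0$, define
\[
g_\mu(x,y)=\frac1{P(x)}\int\Big(a_{xy}-\sum_{y'}W(y'|x)\,a_{xy'}\Big)d\mu .
\]
These functions form a compact convex set $\mathcal G_P$. Admissible pairs correspond to finitely supported $\mu$, namely to the law of $P_{X|U}(\cdot|U)$. For such a pair,
\[
g_\mu(X,Y)=\E[\imath(U;Y)|X,Y]-\E[\imath(U;Y)|X],
\]
so the objective in (\ref{eqn:Vl}) is $\|g_\mu\|^2$.

By Carath\'eodory's theorem, any $\mu$ can be replaced by one with at most $|\X|(|\Y|+1)$ atoms, without changing $P$ or the integrals of the $a_{xy}$. As $P$ varies over $\Pi(D)$, these data range over a compact set, on which $\|g_\mu\|^2$ is lower semicontinuous. So the minimum in (\ref{eqn:Vl}) is attained. The objective in (\ref{eqn:Vu}) is the $\mu$-integral of a function continuous in $(p,\theta)$, so that minimum is attained too, with at most $|\X|+1$ atoms.

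{\it Proof of the lower bound in (\ref{eqn:sandwich}):} If $\beta\Vl(D)=0$, the claim follows from (\ref{eqn:fano}). Otherwise, suppose that $B_n\le\sqrt{\tau_0\beta\Vl(D)n\log n}$ along a subsequence, for some $0<\tau_0<1$. Take the subcodes of Section \ref{subsec:max}. By (\ref{eqn:fano}), $I(P_n)\ge C(D)-O(\sqrt{\log n/n})$. By (\ref{eqn:budget}) and Lemma \ref{lem:geom}, along a further subsequence,
\begin{equation}
\label{eqn:small-regret}
P_n\to P\in\Pi(D),\qquad\rho_n\le n^{-\beta/2+o(1)}.
\end{equation}

Let $g^*$ be the point of least norm in $\mathcal G_P$, so that $\|g^*\|^2\ge\Vl(D)$. Put $f=-g^*/\|g^*\|$, extended by zero where $P(x)W(y|x)=0$. By convexity, $\langle f,g\rangle\le-\|g^*\|$ for all $g\in\mathcal G_P$. Let $\phi=\sum_{x,y}W(y|x)f(x,y)a_{xy}$. Since $\sum_yW(y|x)f(x,y)=0$ for each $x$,
\begin{equation}
\label{eqn:separate}
\int\phi\,d\mu=\langle f,g_\mu\rangle\le-\sqrt{\Vl(D)}\quad\text{for every $\mu$ on $\mathcal K$ with mean $P$}.
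\end{equation}
Fix $\tau_0<\tau_1<\tau_2<1$, and use the same subcode over the channels
\[
W_t(y|x)=W(y|x)\,(1+tf(x,y)),\qquad0\le t\le t_n=\sqrt{\tau_1\beta\log n/n}.
\]
A subscript $t$ refers to this channel. Let $\mu_{n,t}$ be the average over $i$ of the laws of $\pi_i$, where both $\pi_i$ and its law are now computed under $W_t$. The mean of $\mu_{n,t}$ is $P_n$.

{\it The regret stays small along the path.} Under $W_t$, the log-likelihood ratio $\Lambda=\sum_i\log(1+tf(X_i,Y_i))$ has mean at most $(\tau_1\beta/2+o(1))\log n$ and variance $O(\log n)$, given any codeword. Splitting according to the size of $\Lambda$ gives
\[
\E_tZ\le n^{\tau_2\beta/2}\rho_n+\bar D\,\Prb_t\big[\Lambda>(\tau_2\beta/2)\log n\big].
\]
By (\ref{eqn:small-regret}) and Chebyshev's inequality, this tends to zero uniformly in $t\le t_n$. For large $n$ we have $W_t\ge W/2$, so the argument for (\ref{eqn:extrinsic}) yields
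\begin{equation}
\label{eqn:support}
\sup_{t\le t_n}\int r\,d\mu_{n,t}\le2\sup_{t\le t_n}\E_tZ\to0 .
\end{equation}

{\it The entropy deficit falls at a definite speed.} Define
\[
G_n(t)=nH(P_nW_t)-H_t(Y^n).
\]
Subadditivity and concavity of entropy give $G_n(t)\ge0$. To differentiate, give each channel use its own parameter. In $H(Y^n)=H(Y_{\sim i})+\E H(\pi_iW_t)$, the parameter of the $i$th use affects neither the law of $Y_{\sim i}$ nor $\pi_i$. Also
\[
\frac d{dt}H(pW_t)=-\sum_{x,y}p(x)W(y|x)f(x,y)\log pW_t(y).
\]
Summing the $n$ partial derivatives, and using that $\mu_{n,t}$ has mean $P_n$, we get
\[
\frac{G_n'(t)}n=\int\sum_{x,y}p(x)W(y|x)f(x,y)\log\frac{pW_t(y)}{P_nW_t(y)}\,\mu_{n,t}(dp)=\int\phi\,d\mu_{n,t}+o(1).
\]
The $o(1)$ is uniform in $t\le t_n$, because $pW_t(y)=(1+O(t))\,pW(y)$ uniformly in $p$, and $P_nW_t\to Q$.

For any choice of $s_n\in[0,t_n]$, every weak limit point of $\mu_{n,s_n}$ has mean $P$ and, by (\ref{eqn:support}), is supported on $\mathcal K$. Since $\phi$ is continuous on the compact simplex, (\ref{eqn:separate}) implies
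\[
\sup_{t\le t_n}G_n'(t)\le-(1-o(1))\,n\sqrt{\Vl(D)} .
\]
Integrating over $[0,t_n]$ and using $G_n(t_n)\ge0$ gives $G_n(0)\ge(1-o(1))\sqrt{\tau_1\beta\Vl(D)n\log n}$. But by (\ref{eqn:fano}),
\[
G_n(0)=nI(P_n)-I(J;Y^n)=nI(P_n)-\log M'+H(J|Y^n)\le B_n+O(\sqrt n).
\]
As $\tau_1>\tau_0$, this is a contradiction. The proof of Theorem \ref{thm:max} is complete.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Examples}
\label{sec:example}

The first example gives two classes of channels that Theorem \ref{thm:max} solves. The second shows that the order of the backoff can change abruptly with the state statistics. In the third, superposition coding is optimal and single-layer coding is not.

\subsection{Binary Inputs and Squared Error}

If $|\X|=2$, then either the channel is separating and (\ref{eqn:max}) applies, or $\X$ is compatible. In the latter case a constant $U$ is admissible, and $B_n=O(\sqrt n)$.

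Next let $\X$ be arbitrary, let $\mathcal S\subset\mathbb R$ have convex hull $\hat{\mathcal S}$, and let $d(s,\hat s)=(s-\hat s)^2$. Two letters $x,x'$ are compatible exactly when $\E[S|x,y]=\E[S|x',y]$ at every output $y$ that both can produce. If $S$ is not constant and $|\Y|\ge2$, each such equality is a nontrivial polynomial equation in $P_{Y|XS}$. So Lebesgue-almost every channel is separating.

\subsection{A Binary Multiplicative Channel}

Let $Y=SX$ on $\{0,1\}$, with Hamming distortion and $\Prb[S=1]=q\in(0,1)$. The case $q<1/2$ is an example in \cite{zvm}. Here $d^*(1)=0$ and $d^*(0)=\min(q,1-q)$. For $0<D<\dsat$, the optimal input has $\Prb[X=1]=p=1-D/\min(q,1-q)$.

If $q\le1/2$, the estimator $h(y)=y$ is optimal for both letters, so $B_n=O(\sqrt n)$. If $q>1/2$, the output $0$ calls for $\hat s=1$ when $x=0$ and for $\hat s=0$ when $x=1$. The channel is then separating, and
\[
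B_n=\sqrt{pq(1-q)}\,\log\frac{1-pq}{p(1-q)}\cdot\sqrt{n\log n}+o(\sqrt n).
\]

\subsection{Locating a Jammer}

A jammer occupies a band $S$, uniform on $\{-1,0,1\}$. The input $X=(T,A)$ consists of a band $T\in\{-1,0,1\}$ and a symbol $A\in\{1,\ldots,k\}$. The output is an erasure if $T=S$, and equals $X$ otherwise. The distortion is squared error, with $\hat{\mathcal S}=[-1,1]$.

The estimation cost is $2/3$ if $T=0$ and $1/6$ otherwise, and $I(X;Y)=\frac23H(X)$. For $1/6<D<1/3$, the optimal input has $A$ uniform and independent of $T$, with $P_T(0)=2D-1/3$ and $P_T(1)=P_T(-1)$. After an erasure the only optimal estimate is $T$. So a set is compatible exactly when its letters lie in one band.

For any admissible pair, $T$ is thus a function of $U$. At an erasure, $\imath(U;Y)=0$. At an unerased output $x=(t,a)$, data processing gives
\[
\E[\imath(U;Y)|X=Y=x]=\KL(P_{U|X=x}\|P_U)\ge\log\frac1{P_T(t)} .
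\]
Hence $\Vl(D)\ge\frac29\E\log^2P_T(T)$. The choice $U=T$, $\theta=1$ attains this value in (\ref{eqn:Vu}). Therefore
\[
\Vl(D)=\Vu(D)=\frac29\,\E\log^2\frac1{P_T(T)},\qquad\text{whereas}\qquad V(D)=\frac29\,\E\log^2\frac k{P_T(T)} .
\]
The optimal code protects the bands more strongly than the symbols. Its backoff coefficient does not depend on $k$, while the single-layer coefficient $\sqrt{V(D)}$ grows like $\log k$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusions}
\label{sec:conclusion}

We refined the capacity-distortion theorem of \cite{zvm} to second order. For average error, the $\sqrt{n\log n}$ term is now known for every discrete channel. For maximal error, estimation without knowledge of the codeword generally costs more than an input constraint does, and the cost is known exactly for separating channels and whenever $\Vl(D)=\Vu(D)$. The exact maximal error coefficient remains open when $\Vl(D)<\Vu(D)$. We have also not determined the $\sqrt n$ term when the distortion constraint is slack, nor treated the endpoint $D=d_{\min}$ at finite block length, where no regret at all is permitted.

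%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Appendix}

\subsection{Proof of Lemma \ref{lem:geom}}

Let $Q$ be the output PMF of one maximizer. Since $D>d_{\min}$, the Kuhn--Tucker conditions \cite[Ch.~8]{ck} give $\lambda\ge0$ such that
\[
\xi(x):=C(D)+\lambda(d^*(x)-D)-\KL(W(\cdot|x)\|Q)\ge0\quad\text{for all }x .
\]
These divergences are finite, so $Q$ is positive. With $\xi(P)=\sum_xP(x)\xi(x)$, every $P$ satisfies
\begin{equation}
\label{eqn:identity}
C(D)-I(P)=\KL(PW\|Q)+\xi(P)+\lambda(D-d^*(P)).
\end{equation}
It follows that $C(D')\le C(D)+\lambda(D'-D)$ for all $D'\ge d_{\min}$. It also follows that $\Pi(D)$ is the set of PMFs solving the linear system
\[
PW=Q,\qquad\xi(P)\le0,\qquad d^*(P)\le D,\qquad\lambda(D-d^*(P))\le0 .
\]

For the distance bound in part 1) we may assume $\eta\le1$, as the simplex is bounded. By (\ref{eqn:identity}) and Pinsker's inequality, $P$ violates each constraint of the system by $O(\sqrt\eta)$. Hoffman's theorem \cite{hoffman} states that the distance to the solution set of a consistent finite linear system is at most a constant times the largest violation. Part 1) follows.

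If $\beta=1$, part 2) follows from the concavity of $C$. Part 3) follows from the concavity of $I$, with $x_0$ a letter of cost $d_{\min}$.

Let $\beta=1/2$. Since $D=\dsat$, every member of $\Pi(D)$ has cost exactly $D$. So a PMF with $d^*(P)\le D$ is at distance at least $c(D-d^*(P))$ from $\Pi(D)$, and part 1) with $\eta=C(D)-I(P)$ gives part 2). Next, $\lambda$ is at most the left derivative of $C$ at $D$, so $\lambda=0$. Suppose that $\xi(x)>0$ whenever $d^*(x)<D$. Then $\xi(x)\ge c(D-d^*(x))$ for all $x$, and (\ref{eqn:identity}) makes the left derivative positive, which is false. Hence some $x_0$ has $d^*(x_0)<D$ and $\xi(x_0)=0$. For the mixture in part 3), only the divergence remains in (\ref{eqn:identity}), and it is $O(\alpha^2)$.

\subsection{Proof of Corollary \ref{cor:prop}}

Write $g_U$ for the function $g_\mu$ of an admissible pair, and $g_X$ for that of the pair $(X,X)$. Put $\tilde g_U=\imath(U;Y)-\E[\imath(U;Y)|U,X]$. The Markov chain gives $\E[\tilde g_U|X,Y]=g_U$, and the objective in (\ref{eqn:Vu}) equals
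\begin{equation}
\label{eqn:quadratic}
\E\big(\theta\tilde g_U+(1-\theta)g_X\big)^2 .
\end{equation}

For part 1), $\theta=0$ gives $\Vu(D)\le V(D)$. By Jensen's inequality, (\ref{eqn:quadratic}) is at least $\|\theta g_U+(1-\theta)g_X\|^2$. This is at least $\Vl(D)$ because $\mathcal G_P$ is convex.

For part 2), if $U$ is independent of $Y$, then $\theta=1$ gives $\Vu(D)=0$. Conversely, suppose $\Vl(D)=0$, and take a minimizing pair. Then $\E[\imath(U;Y)|X=x,Y=y]$ is the same for all outputs $y$ that $x$ can produce. Evaluating it at the common output $y_0$ gives
\[
I(U;Y)=\sum_uP_U(u)\log\frac{P_{Y|U}(y_0|u)}{Q(y_0)}\le0
\]
by Jensen's inequality, so $U$ is independent of $Y$. Part 2) now follows from (\ref{eqn:sandwich}).

For part 3), the expected covariance equals $\langle g_U,g_X\rangle$, and $\|g_X\|^2=V(D)$. If the condition holds, the Cauchy--Schwarz inequality gives $\Vl(D)\ge V(D)$. If it fails, the derivative of (\ref{eqn:quadratic}) at $\theta=0$, namely $2(\langle g_U,g_X\rangle-V(D))$, is negative for some pair, so $\Vu(D)<V(D)$. In both cases (\ref{eqn:sandwich}) gives the claim.

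\end{document}
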